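# W-shaped soliton trains generated from generic weak modulations in the Sasa–Satsuma equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Sasa–Satsuma equation on a continuous wave at the critical frequency, where the gain of modulational instability vanishes. Special rational signals are known to generate finitely many W-shaped solitons there. We prove that every smooth, exponentially localized modulation whose in-phase part has nonzero area generates them without end, once it is weak enough. A front repeats the known two-soliton process at regular distances and leaves a periodic train behind. The number of solitons grows linearly with distance, and their peak intensity is close to four times the background however weak the input is. The mechanism is an eigenvalue that the modulation splits off from a triple point of the spectrum.

## I. Introduction

The growth of intense pulses from an almost uniform wave is a central topic of nonlinear fiber optics, where exact solutions of the nonlinear Schrödinger equation (NLSE) have guided experiments [1]. Femtosecond pulses also feel third-order dispersion, self-steepening and a delayed nonlinear response [2]. For a particular ratio of these effects one obtains the integrable Sasa–Satsuma (S-S) equation [3].

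On a continuous wave background (CWB), the S-S equation has a modulational instability (MI) regime and a modulationally stable regime [4]. Its rational solutions are rogue waves in the first [5] and W-shaped solitons in the second [6]. At the critical frequency between them, Zhao, Li and Ling found a rational solution in which a weak signal grows into two W-shaped solitons [7]. They tested it numerically against noise and left its mechanism open, since linear analysis gives zero gain. Higher-order solutions followed [8]. Yang and Yang related their soliton content to roots of generalized Okamoto polynomials [9], and the root count of Roffelsen and Stokes shows that any even number of solitons can arise [10].

These solutions all need an input of prescribed shape with algebraic tails, and each yields finitely many solitons. Other weak inputs have been studied numerically, at the critical frequency [11] and in the MI regime [12]. We know of no theorem on the long-distance evolution of an ordinary weak pulse on the critical CWB.

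In this paper, we prove that no shaping of the input is needed. The process of Ref. [7] appears infinitely often in the evolution of a generic weak modulation, and it builds an ever longer soliton train. We obtain the repetition distance, the spacing and the speeds explicitly, with errors that remain small at arbitrarily large distances.

## II. Soliton trains generated from a generic weak modulation on CWB

After a gauge transformation and a rescaling, the S-S equation is

$$\psi_t=\psi_{xxx}+6|\psi|^2\psi_x+3\psi(|\psi|^2)_x, \tag{1}$$

where $t$ is the propagation distance. The critical CWB of unit amplitude is $\psi_0=e^{i(x/2+23t/8)}$. The frequency $-1/2$ is reached by complex conjugation. We write $\psi=\psi_0u$ and use the coordinates $\chi=x+\frac{33}{4}t$, $\eta=\frac{3\sqrt3}{2}t$ of Ref. [7].

The W-shaped soliton has the profile

$$W(y)=1-\frac{3(1-iy)}{1+3y^2},$$

with peak intensity $4$ and valley intensity $5/8$. The solution of Ref. [7] (their Eq. (3) with $\gamma_1=\gamma_2=0$) can be written as

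$$u_*(\chi,\eta)=1+\frac{6i\chi q+(3-i\sqrt3)\,[\,q-4(\chi^2-\sqrt3\chi+1)\,]}{q^2+2(q+\sqrt3\chi-2)^2+2\chi^2},$$

with $q=\chi^2-2\sqrt3\chi+2-2\eta$.

We take the input

$$u|_{t=0}=1+\varepsilon f(x),\qquad m=\int_{\mathbb R}\operatorname{Re}f\,dx\neq0, \tag{2}$$

where $f$ is any complex Schwartz function with $|f(x)|\le Ce^{-c|x|}$. Put

$$\sigma=\operatorname{sgn}m,\quad \kappa=\sigma\Big(\frac{2\varepsilon|m|}{\sqrt3}\Big)^{1/2},\quad X=\kappa\chi,\quad T=\kappa^2\eta,\quad \xi=-\frac XT .$$

**Theorem.** *Fix $f$, $0<d<1/2$ and $L>0$. There are $\varepsilon_0,T_0,n_0$ such that, for $0<\varepsilon<\varepsilon_0$, the solution of (1), (2) exists for all $t\ge0$ and has the following properties.*

*(i) Repeated pair generation. For every integer $n\ge n_0$ there is a point $(\chi_n,\eta_n)$ such that*

$$u(\chi_n+\chi,\eta_n+\eta)=u_*(\chi,\eta)+O(\sqrt\varepsilon),\qquad |\chi|,|\eta|\le L .$$

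*These points satisfy $\eta_n=O(n/\varepsilon)$ and*

$$\eta_{n+1}-\eta_n=\frac{\pi}{\varepsilon|m|}\big[1+O(\sqrt\varepsilon+n^{-1/3})\big],\qquad \chi_n=-\kappa\eta_n\big[1+O(\sqrt\varepsilon+n^{-1})\big].$$

*(ii) Soliton train. Throughout the sector $d\le\xi\le1-d$, $T\ge T_0$,*

$$u=W\big(\chi-y_n(\eta)\big)+O(\mathcal E),\qquad \mathcal E=\sqrt\varepsilon+T^{-1/3},$$

*where $y_n(\eta)$ is the nearest member of a family of $C^1$ trajectories. Up to factors $1+O(\mathcal E)$, their spacing is $2\pi/(\sqrt3|\kappa|)$, their velocity is $\kappa$, and their number in the sector is*

$$(1-2d)\,\frac{\varepsilon|m|\,\eta}{\pi}.$$

*(iii) Ahead of the front. For $1+d\le\xi\le1/d$ and $T\ge T_0$, we have $u=1+O(\sqrt\varepsilon)$.*

*All constants depend only on $d$, $L$, a lower bound for $|m|$, and the smoothness and decay bounds of $f$.*

For example, the Gaussian input $1+\varepsilon e^{-x^2}$ eventually creates a new pair after every distance $\Delta\eta\approx\sqrt\pi/\varepsilon$. The last sentence of the theorem gives robustness: one may add to $f$ any noise of the same class that keeps $m$ away from zero.

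The proof first locates an eigenvalue created by the modulation. It then shows that the field is, up to $O(\sqrt\varepsilon)$, one Darboux transformation of the CWB at that eigenvalue.

Local existence with $u-1$ in the Schwartz class follows from the usual energy estimates [13]. They apply because, in real components, the nonlinearity is a symmetric matrix $6(|\psi|^2I+\psi\psi^{\mathsf T})$ acting on $\psi_x$. The solution continues while $\psi$ and $\psi_x$ stay bounded. We work on its interval of existence until Sec. II C shows that this interval is $[0,\infty)$.

### A. The spectral problem away from the triple points

Equation (1) is the compatibility condition of

$$\phi_x=(\lambda\Pi+Q)\phi,\qquad \phi_t=\big(\lambda^3\Pi+\lambda^2Q+\lambda\Sigma(Q_x-Q^2)+Q_{xx}-2Q^3+[Q,Q_x]\big)\phi,$$

where

$$\Pi=\operatorname{diag}(1,0,0),\qquad \Sigma=2\Pi-I,\qquad Q=Q[\psi]=\begin{pmatrix}0&\bar\psi&\psi\\-\psi&0&0\\-\bar\psi&0&0\end{pmatrix}.$$

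We always use the gauge $\phi=\operatorname{diag}(1,\psi_0,\bar\psi_0)Y$, in which

$$Y_x=(U_0+F)Y,\qquad U_0=\operatorname{diag}(\lambda,-\tfrac i2,\tfrac i2)+Q[1],\qquad F=Q[u-1].$$

Let $Y(x,t)$ be the solution of both equations with $Y(0,0)=I$. It is entire in $\lambda$.

The eigenvalues $p$ of $U_0$ solve $\lambda=\lambda(p):=p+2p/(p^2+\frac14)$. The left and right eigenvectors are

$$\ell(p)=\Big(1,\frac1{p+i/2},\frac1{p-i/2}\Big),\qquad \mathbf e(p)=\Sigma\,\ell(p)^{\mathsf T},\qquad \ell\,\mathbf e=\lambda'(p).$$

For $u=1$ the Lax pair is solved by $\mathbf e(p)e^{\theta(p)}$, where

$$\theta(p)=px+(p^3+6p)t=\theta(p_c)+s\chi+s^2\eta+s^3t,\qquad s=p-p_c,\quad p_c=\tfrac{\sqrt3}2. \tag{3}$$

Setting $p=p_c(1+z)/(1-z)$ gives

$$\lambda=\lambda_c\frac{1+z^3}{1-z^3},\qquad \lambda_c=3p_c,\qquad \lambda'(p)=\frac{9z^2}{(1+z+z^2)^2}.$$

Thus $\pm\lambda_c$ are triple points. With $\omega=e^{2\pi i/3}$, the three eigenvalues $p_j$, $j=0,+,-$, belong to $z_0=z$ and $z_\pm=\omega^{\pm1}z$. Let $E$ have columns $\mathbf e(p_j)$, and put $\theta_j=\theta(p_j)$ and $\Theta=\operatorname{diag}(\theta_j)$. The background value of $Y$ is $Y_0=Ee^\Theta E^{-1}$.

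Since $\operatorname{Re}p=p_c(1-|z|^2)/|1-z|^2$, two distinct eigenvalues have equal real parts only on the two axes of the $\lambda$-plane. They are then both imaginary or mutually conjugate, so

$$\operatorname{Re}p_j=\operatorname{Re}p_k\ \Longrightarrow\ \operatorname{Re}\theta_j=\operatorname{Re}\theta_k . \tag{4}$$

Fix a small $\rho>0$. Let $\mathbb D$ be the disc around $\lambda_c$ given by $|z|<\rho$, and let $\mathcal O$ be the complement of $\mathbb D\cup(-\mathbb D)$. Following Beals and Coifman [14], let $M(x,0)$ be the bounded solution of $M_x=(U_0+F)M-MU_0$ that tends to $I$ as $\sigma x\to-\infty$. Put $M(x,t)=Y(x,t)M(0,0)Y_0(x,t)^{-1}$. By the jump on an oriented contour we mean $V=(M^{\rm r})^{-1}M^{\rm l}$, formed from the right and left boundary values.

**Lemma 1.** *For small $\varepsilon$, $M$ is analytic in $\mathcal O$ off the axes and continuous up to them. Moreover $\det M=1$, $M=I+O(1/\lambda)$ and*

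$$M(-\bar\lambda)^\dagger=M(\lambda)^{-1},\qquad u=1-\lim_{\lambda\to\infty}\lambda M_{21}. \tag{5}$$

*Uniformly in $x,t$, its jump satisfies*

$$|V-I|\le\frac{C\alpha}{1+|\lambda|},\qquad |\text{first column of }V-I|\le\frac{C\alpha}{(1+|\lambda|)^2} \tag{6}$$

*with $\alpha=\varepsilon$. Each $x$-derivative of $V-I$ satisfies bounds of the same form.*

*Proof.* Rescale and order the columns of $E$ to obtain $\hat E$, with $\hat E^{\pm1}$ bounded on $\mathcal O$ and $\hat E=I+O(1/\lambda)$. With $G=\hat E^{-1}F\hat E$, the matrix $\mu=\hat E^{-1}M\hat E$ solves

$$\mu_{jk}(x)=\delta_{jk}+\int^x e^{(p_j-p_k)(x-y)}(G\mu)_{jk}(y)\,dy .$$

The integral starts at the end of the line that makes the exponential bounded, and at $-\sigma\infty$ if $j=k$. At $t=0$ we have $\|G\|_{L^1}=O(\varepsilon)$, so the Neumann series converges uniformly up to the axes.

For large $\lambda$ and any $t$, split matrices into blocks of sizes 1 and 2, and let $G^o$ be the off-diagonal part of $G$. Since $\operatorname{diag}(p_j)=\lambda\Pi+O(1)$, the substitution $\mu=(I-\Sigma G^o/\lambda)\tilde\mu$ makes the potential $O(1/\lambda)$. Each repetition gains another factor $1/\lambda$ in its off-diagonal blocks. After $n$ steps, the Neumann series gives $\tilde\mu=I+O(1/\lambda)$ with off-diagonal blocks $O(\lambda^{-n})$. At $t=0$ these errors carry a factor $\varepsilon$. The first substitution gives the formula for $u$.

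We have $\det M=1$ because $\operatorname{tr}F=0$. Off the axes, every bounded solution is $M$ times a constant matrix commuting with $U_0$. Hence the normalized solution is unique, which gives the symmetry. For the normalized solution at distance $t$, the defect in the $t$-equation is a bounded solution vanishing at $-\sigma\infty$, so it is zero. For large $\lambda$ this solution therefore equals the propagated $M(x,t)$.

Finally, $V=\hat Ee^\Theta Je^{-\Theta}\hat E^{-1}$ with $J$ independent of $x,t$. At $t=0$, the matrix $e^\Theta Je^{-\Theta}$ is the jump of $\mu$, and also of $\tilde\mu$. Boundedness in $x$ forces $J_{jk}=0$ unless $\operatorname{Re}p_j=\operatorname{Re}p_k$. By (4), all exponentials that occur have modulus one for every $t$.

The estimates above give $J-I=O(\varepsilon/(1+|\lambda|))$, with off-diagonal blocks $O(\varepsilon\lambda^{-n})$. Letting $\sigma x\to-\infty$, where $\tilde\mu_{11}\to1$, also gives $J_{11}-1=O(\varepsilon\lambda^{-n})$. This proves (6). An $x$-derivative multiplies $J_{jk}$ by $p_j-p_k$, which is unbounded only in the off-diagonal blocks. ∎

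We use the standard small-norm theorem [15,16] in the following form. On a contour made of boundedly many segments, rays and circular arcs, suppose that $\det V=1$, that $V-I\in L^2$, and that $\|V-I\|_\infty$ is small. Then there is a unique $R$ with jump $V$ and $R(\infty)=I$, in the $L^2$ sense. It has $\det R=1$ and

$$R(\lambda)=I+\frac1{2\pi i}\int\frac{R^{\rm r}(V-I)}{w-\lambda}\,dw,\qquad \|R^{\rm r}-I\|_2\le C\|V-I\|_2 .$$

In particular, (6) with small $\alpha$ implies

$$R=I+O(\alpha)\ \text{ away from the contour},\qquad \lim\lambda R_{21}=O(\alpha). \tag{7}$$

### B. An eigenvalue created by the modulation

Let $Y^{\rm in}$ and $Y^{\rm out}$ solve the Lax pair, with $e^{-U_0x}Y^{\rm in,out}(x,0)\to I$ as $\sigma x\to-\infty$ and $\sigma x\to+\infty$, respectively. Since $f$ decays exponentially, both are analytic in $\lambda$ near $\overline{\mathbb D}$ if $\rho$ is small. Their Volterra equations give

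$$(Y^{\rm out})^{-1}Y^{\rm in}=I+\sigma\int e^{-U_0x}F(x,0)e^{U_0x}dx+O(\varepsilon^2).$$

Put $\Phi=Y^{\rm in}E$ and $\tilde\Phi=Y^{\rm out}E$. Define $S$ by $\Phi=\tilde\Phi S$, and let $\tilde S=S^{-1}$. Then $\det S=1$. Reflection $z\mapsto\bar z$ combined with complex conjugation exchanges the indices $+$ and $-$.

The rows of $E^{-1}$ are $\ell(p_j)/\lambda'(p_j)$, and $\ell F\mathbf e=-2\sqrt3\,\varepsilon\operatorname{Re}f$ at $p=p_c$. Therefore

$$S_{jk}=\delta_{jk}-\frac{\kappa^2}{3z_j^2}\big[1+O(|z|+\varepsilon)\big],\qquad \tilde S_{jk}=\delta_{jk}+\frac{\kappa^2}{3z_j^2}\big[1+O(|z|+\varepsilon)\big]. \tag{8}$$

By Rouché's theorem, $z^2S_{00}$ has exactly two zeros in $|z|\le\rho$, one near each of $\pm\kappa/\sqrt3$. They are simple, and they are real by the reflection symmetry. Let

$$h=\kappa/\sqrt3+O(\varepsilon)$$

be the one with sign $\sigma$. Denote the corresponding values of $p,\lambda$ by $p_h,\lambda_h$. Put $\zeta=z/h$ and $\zeta_j=z_j/h$.

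Write $j\succ k$ if $\operatorname{Re}\zeta_j>\operatorname{Re}\zeta_k$, which is equivalent to $\sigma\operatorname{Re}(p_j-p_k)>0$. Where $j\succ k\succ l$, the columns of $\Psi=MEe^\Theta$ are

$$\Psi_j=\Phi_j,\qquad \Psi_k=\Phi_k-\frac{S_{jk}}{S_{jj}}\Phi_j,\qquad \Psi_l=\frac{\tilde\Phi_l}{\tilde S_{ll}} . \tag{9}$$

Indeed, at $t=0$ these columns have the required behavior at both ends of the line. Formula (9) continues $M$ into $\mathbb D$.

In (9), $|\arg\zeta_j|\le\pi/3$ and $|\arg(-\zeta_l)|\le\pi/3$. By (8), $\tilde S_{ll}$ never vanishes there, and $S_{jj}$ vanishes only at $\zeta_j=1$. So $\lambda_h$ is the only eigenvalue in $\mathbb D$. At a fixed distance from $\zeta_j=1$, we have $\Phi^{-1}\Psi=I+O((1+|\zeta|)^{-2})$.

### C. Existence for all distances

By (9), the off-diagonal entries $(j,k)$ of $\Phi^{-1}\Psi$ vanish unless $j\succ k$. Those of $\tilde\Phi^{-1}\Psi$ vanish unless $k\succ j$. Both matrices are $I+O(\varepsilon)$ on $|z|=\rho$. On this circle $\operatorname{Re}(p_j-p_k)$ has only simple zeros, so (4) gives

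$$\operatorname{Re}(\theta_j-\theta_k)=[x+O(t)]\operatorname{Re}(p_j-p_k).$$

Let $|x|>C_0t$ with $C_0$ large. Inside $\mathbb D$, replace $M$ by $Y^{\rm in}Y_0^{-1}$ if $\sigma x<0$, and by $Y^{\rm out}Y_0^{-1}$ if $\sigma x>0$. In $-\mathbb D$ use the symmetry (5). Such replacements by analytic solutions are the idea of the robust inverse scattering transform [17].

The new matrix has no poles. Every exponential in its jump has modulus at most one, so the jump and its $x$-derivatives satisfy (6) with $\alpha=\varepsilon$. By (7) and the differentiated small-norm equation, $u$ and all its $x$-derivatives are bounded in $|x|>C_0t$, uniformly in $t$.

Suppose that the solution ended at a finite $t_*$. Equation (1) has local conservation laws with densities [18]

$$|\psi|^2,\qquad |\psi_x|^2-2|\psi|^4,\qquad |\psi_{xx}|^2-8|\psi|^2|\psi_x|^2-3[(|\psi|^2)_x]^2+8|\psi|^6 .$$

Their fluxes through $x=\pm(C_0t_*+1)$ are bounded. The Gagliardo–Nirenberg inequality then bounds the $H^1$ norm between these points, and next the $H^2$ norm. Thus $\psi$ and $\psi_x$ are bounded on the whole line up to $t_*$, a contradiction.

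### D. Steepest descent near the triple point

From now on $d\le\xi\le1/d$ and $T$ is large. We use the Deift–Zhou method [15]. The threefold structure is that of the good Boussinesq equation, which Charlier, Lenells and Wang treated in the absence of eigenvalues [19].

By (3), $\theta_--\theta_+=iT\varphi(\zeta)$, where $\varphi$ depends on $x,t$ only through $\xi$. It is real for real $\zeta$, and

$$\varphi'(0)=\sqrt3\,\xi+O(h),\qquad \varphi''=2\sqrt3+O(|h|+|z|).$$

It has one real stationary point $\zeta_s=-\xi/2+O(h)$. For small $\rho$, integrating $\varphi'$ vertically from the real axis gives

$$\frac{\operatorname{Im}\varphi}{\operatorname{Im}\zeta\,(\operatorname{Re}\zeta-\zeta_s)}\ge c>0\quad\text{if }\ 0<|\operatorname{Im}\zeta|\le|\operatorname{Re}\zeta-\zeta_s| . \tag{10}$$

In the sector $|\arg\zeta|<\pi/3$ put

$$\Psi^\circ=\Big(\Phi_0,\ \Phi_+-\frac{S_{0+}}{S_{00}}\Phi_0,\ \Phi_--\frac{S_{0-}}{S_{00}}\Phi_0\Big),\qquad r=\frac{\tilde S_{-+}}{\tilde S_{++}} .$$

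In the opposite sector put

$$\Psi^\circ=\big(\tilde\Phi_0/\tilde S_{00},\ \Phi_+,\ \Phi_-\big),\qquad r=-S_{-+}/S_{--}.$$

Let $I_{jk}$ be the matrix units and $r^*(\zeta)=\overline{r(\bar\zeta)}$. In both sectors, (9) says that $\Psi=\Psi^\circ(I+rI_{-+})$ above the real axis and $\Psi=\Psi^\circ(I+r^*I_{+-})$ below it. In the second sector

$$1-rr^*=\tilde S_{00}/(S_{++}S_{--}).$$

By (8), this is positive and bounded away from zero for real $\zeta\le-d/8$.

Define the lens

$$\Omega=\Big\{\tfrac d8<|\zeta|<\tfrac{\rho}{|h|},\quad |\operatorname{Im}\zeta|<\min\big(\tfrac14|\operatorname{Re}\zeta|,\ |\operatorname{Re}\zeta-\zeta_s|\big)\Big\}.$$

It is disjoint from its rotations by $\omega^{\pm1}$. Set

$$\hat\Psi=\begin{cases}\Phi,&|\zeta|<d/8,\\ \Psi^\circ,&\zeta\in\Omega,\ \operatorname{Re}\zeta>\zeta_s,\\ \Psi\big(I+\frac{r^*}{1-rr^*}I_{+-}\big),&\zeta\in\Omega,\ \operatorname{Re}\zeta<\zeta_s,\ \operatorname{Im}\zeta>0,\\ \Psi\big(I+\frac{r}{1-rr^*}I_{-+}\big),&\zeta\in\Omega,\ \operatorname{Re}\zeta<\zeta_s,\ \operatorname{Im}\zeta<0.\end{cases}$$

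In the rotated lenses, define $\hat\Psi$ by cyclic permutation of the columns. Elsewhere put $\hat\Psi=\Psi$. Finally, let

$$A=\hat\Psi e^{-\Theta}b,\qquad b=\operatorname{diag}(b_j),\qquad b_j=\frac{p_j+p_h}{p_j-p_h}=\frac{1-hz_j}{z_j-h}.$$

The factor $b$ will turn the eigenvalue into an elementary Darboux pole. The ratios $b_j/b_k$ are bounded on all jump contours, and $|b_+/b_-|=1$ on the real axis.

Up to rotation, $A$ has three kinds of jumps in $|z|<\rho$.

1. On the sides of the lens, the jump is triangular. By (8) and (10), its single off-diagonal entry is $O\big((1+|\zeta|)^{-2}e^{-cT|\zeta-\zeta_s|^2}\big)$.
2. On $|\zeta|=d/8$, the jump is unipotent, with entries $O(1)e^{\theta_j-\theta_k}$ for $j\succ k$. If $l$ is the third index, (10) gives $|e^{\theta_j-\theta_k}|\le e^{-cT|\operatorname{Im}\zeta_l|}$. The entry is absent when $\zeta_l$ borders on $\Omega$. Hence this jump is $I+O(e^{-cT})$.
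3. On $(-\rho/|h|,\zeta_s)$, oriented to the right, the jump is $\operatorname{diag}\big(1,\,1-|r|^2,\,(1-|r|^2)^{-1}\big)$.

The third jump and its rotations are those of $\Delta=\operatorname{diag}(\Delta_j)$, where

$$\Delta_j=\frac{\delta(\bar\omega\zeta_j)}{\delta(\omega\zeta_j)},\qquad \delta(\zeta)=\exp\Big[\frac1{2\pi i}\int_{-\rho/|h|}^{\zeta_s}\frac{\ln(1-|r(w)|^2)}{w-\zeta}\,dw\Big].$$

The logarithm is real and bounded, so $\Delta^{\pm1}$ are uniformly bounded.

**Lemma 2.** *For $T\ge T_0$ there is a unique $N(\zeta)$ on the $\zeta$-plane with exactly these jumps and $N(\infty)=I$. It satisfies $\det N=1$ and*

$$N=I+O(h)\ \text{ on }|z|=\rho/2,\qquad N(1)=\Delta(1)+O(T^{-1/3}).$$

*The last error bound also holds for the first derivatives in $X$ and $T$.*

*Proof.* In the disc $|\zeta-\zeta_s|<d/12$, define a conformal variable $w$, increasing along the real axis, by $w^2/2=T[\varphi(\zeta)-\varphi(\zeta_s)]$. Put $\nu=-\frac1{2\pi}\ln(1-|r(\zeta_s)|^2)$. Up to a constant of modulus one,

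$$\delta=(\zeta-\zeta_s)^{i\nu}\big[1+O\big(|\zeta-\zeta_s|\,\big|\ln|\zeta-\zeta_s|\big|\big)\big].$$

Conjugate the jumps by $\Delta$. With the same relative error, their entries on the two right sides of the lens become $r_sw^{-2i\nu}e^{iw^2/2}$ and $\bar r_sw^{2i\nu}e^{-iw^2/2}$, where $|r_s|=|r(\zeta_s)|<1$. On the opposite sides they become the same expressions divided by $1-|r_s|^2$.

This is the model problem of the defocusing NLSE. It has a solution in parabolic cylinder functions that is bounded, has determinant one, and equals $I+O(1/w)$ at infinity. These bounds are uniform for $r_s$ in compact subsets of the unit disc [15,16,20].

Let $N_0$ be this solution, placed in the $(+,-)$ block, times $\Delta$ in the small disc. Define $N_0$ by symmetry in the two rotated discs, and put $N_0=\Delta$ elsewhere. The jump required of $N_1=NN_0^{-1}$ then differs from $I$ by

- $O(T^{-1/2})$ on the three small circles,
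- $O(T^{-1/2}\ln T)$ on the crosses inside them,
- $O(e^{-cT(1+|\zeta|^2)})$ on the remaining contour.

The small-norm theorem gives $N_1$, with $N_1=I+O\big(T^{-1/3}/(1+|\zeta|)\big)$ away from the contour. Also $\Delta=I+O(1/\zeta)$, because $\ln(1-rr^*)=O(\zeta^{-4})$. Both estimates hold on the whole circle $|z|=\rho/2$, since the jumps are analytic near the crossing points and the contours can be shifted there.

For the derivatives, note that moving the vertex of the lens changes $A$ and $N$ by the same factor in a bounded region away from $\zeta=1$. So $N(1)$ can be differentiated with the contours held fixed. A change of $(X,T)$ then conjugates each jump by the exponential of the change of $\Theta$. Conjugate $N_0$ in the same way, which leaves $\Delta$ unchanged. A derivative of the jump of $N_1$ only brings down a factor $O(1+|\zeta|^2)$, so it obeys the three bounds above. The derivatives of $N(1)$ are therefore $O(T^{-1/3})$. Those of $\Delta(1)$, a smooth function of $\xi$, are $O(1/T)$. ∎

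By uniqueness, $N$ inherits the rotation and reflection symmetries of its jumps.

### E. Reduction to one Darboux transformation

The matrix $B=EbE^{-1}=(U_0+p_h)(U_0-p_h)^{-1}$ is rational in $\lambda$ and has the symmetry (5). With $\beta=(i/2-p_h)/(i/2+p_h)$, direct calculation gives

$$B_\infty:=B(\infty)=\operatorname{diag}(1,\beta,\bar\beta),\qquad B_{21}=\frac{\beta-1}{\lambda-\lambda_h},\qquad \det B=\frac{\lambda+\lambda_h}{\lambda-\lambda_h}.$$

Define

$$\mathcal R=B_\infty^{-1}\times\begin{cases}MB,&\lambda\in\mathcal O,\\ AE^{-1},&\rho/2<|z|<\rho,\\ AN^{-1}E^{-1},&|z|<\rho/2,\end{cases}$$

and extend it to $-\mathbb D$ by the symmetry (5). By the rotation symmetry, $\mathcal R$ is a single-valued function of $\lambda$. It satisfies $\mathcal R(\infty)=I$, $\det\mathcal R=\det B$ and

$$u=\beta\big(1-\lim\lambda\mathcal R_{21}\big). \tag{11}$$

There is no jump in $|z|<\rho/2$. The jump on $|z|=\rho/2$ is $I+O(h)$ by Lemma 2. The jumps in the annulus and on the arcs closing the lenses are $I+O(\varepsilon)$ by (8) and (10). Together with Lemma 1, this shows that the jump of $\mathcal R$ satisfies (6) with $\alpha=|h|$.

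Near $z=0$ we have $\mathcal R=B_\infty^{-1}Y^{\rm in}E\,(e^{-\Theta}bN^{-1})E^{-1}$. This is a function of $z^3$ and is $O(z^{-2})$, so it is analytic at $\lambda_c$.

At $\zeta=1$, the matrix $\Psi^\circ b$ has a simple pole. By (8), its residue is a multiple of $\Phi_0\,\mathbf c$, where

$$\mathbf c=(1,c_+,\bar c_+),\qquad c_+=\frac1{2(\omega-1)}+O(h).$$

Thus $\mathcal R$ has a rank-one residue at $\lambda_h$, whose rows are multiples of

$$v=\mathbf c\,e^{-\Theta}N^{-1}E^{-1}\big|_{z=h}. \tag{12}$$

The adjugate of $\mathcal R$ has at most a simple pole there, and $\det\mathcal R$ has a simple pole. So $\mathcal R^{-1}$ is analytic at $\lambda_h$, and $\mathcal R$ is analytic at $-\lambda_h$.

**Lemma 3.** *For a nonzero row vector $v=(v_1,v_2,v_3)$, put $\mathcal U[v]=\omega\big(1-3\sqrt3\,v_1\bar v_2/|v|^2\big)$. Let $v$ be given by (12) at $(x,t)$. Then, for $(x',t')$ in any fixed bounded set,*

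$$u(x+x',t+t')=\mathcal U\big[v\,Y_0(x',t';\lambda_c)^{-1}\big]+O(h).$$

*Proof.* Let $R$ be the small-norm solution with the same jump as $\mathcal R$. By uniqueness it has the symmetry (5). The quotient $D=\mathcal RR^{-1}$ has no jump, so

$$D=I+\frac{\mathbf y\,\hat v}{\lambda-\lambda_h},\qquad \hat v=vR(\lambda_h)^{-1},$$

for some column $\mathbf y\ne0$. The residue of $D(\lambda)D(-\bar\lambda)^\dagger=I$ at $\lambda_h$ gives $\mathbf y=2\lambda_h\hat v^\dagger/|\hat v|^2$. This is the known elementary Darboux matrix [8,21]. By (11),

$$u=\beta\Big(1-2\lambda_h\frac{\hat v_1\overline{\hat v_2}}{|\hat v|^2}-\lim\lambda R_{21}\Big).$$

Now use (7), $\beta=\omega+O(h)$ and $2\lambda_h=3\sqrt3+O(h^3)$. Since $\mathcal U$ is Lipschitz on the unit sphere, the claim follows for $x'=t'=0$, whatever the direction of $v$.

In general, apply the same argument to

$$B_\infty^{-1}Y(x+x',t+t')Y(x,t)^{-1}B_\infty\;\mathcal R\;Y_0(x',t')^{-1}.$$

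The added factors are entire and have the symmetry (5). In $\mathcal O$ the product equals $B_\infty^{-1}M(x+x',t+t')B$, so Lemma 1 applies there. The remaining jumps lie in a compact set and are conjugated by the bounded matrix $Y_0(x',t')$. Thus (6) still holds with $\alpha=|h|$, and $v$ is replaced by $vY_0(x',t';\lambda_h)^{-1}$. ∎

### F. The front and the train

Let $\ell,\ell',\ell''$ now denote values at $p_c$. With $a=e^{-i\pi/6}$,

$$\ell=(1,a,\bar a),\qquad \ell'=(0,-a^2,-\bar a^2),\qquad \ell''=(0,2a^3,2\bar a^3).$$

Using $\omega=1-\sqrt3a$ and $\omega\bar a=-a$, substitution gives

$$\mathcal U[\ell]=1,\qquad \mathcal U[\ell'-y\ell]=W(y+1/\sqrt3), \tag{13}$$

$$\mathcal U\big[\ell''-2\chi\ell'+(\chi^2-2\eta)\ell\big]=u_*\big(\chi+\sqrt3,\ \eta-\tfrac12\big). \tag{14}$$

Since $\lambda(p)-\lambda_c=O(s^3)$, the identity $\ell(p)Y_0^{-1}=\ell(p)e^{-\theta(p)}$ may be differentiated twice at $p_c$ with $\lambda$ held fixed. By (3), the vector in (14) is therefore a multiple of $\ell''Y_0^{-1}$. It remains to find where $v$ points along $\ell$, $\ell'$ or $\ell''$.

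Write $v=\sum_jg_j\ell(p_j)$ at $z=h$. By the reflection symmetry, $g_0$ is real and $g_-=\bar g_+$. After a real rescaling of $v$, Lemma 2 and (12) give

$$g=\big(1,\ \gamma e^Z,\ \overline{\gamma e^Z}\big)\big[I+O(T^{-1/3})\big],\qquad \gamma=c_+\frac{\Delta_0(1)\,\lambda'(p_0)}{\Delta_+(1)\,\lambda'(p_+)}, \tag{15}$$

with the error bound valid in $C^1$ with respect to $(X,T)$. The factor $\gamma$ is a smooth function of $\xi$, bounded away from $0$ and $\infty$. The exponent is linear in $(X,T)$:

$$Z=\theta_0-\theta_+=\tfrac32(X+T)+\tfrac{i\sqrt3}2(T-X)+O(h)X+O(h)T. \tag{16}$$

Put $s_j=p_j-p_c$, so that $(s_0,s_+,s_-)=\kappa(1,\omega,\bar\omega)+O(h^2)$. With the real moments $\tau_k=\sum_jg_js_j^k$, Taylor's formula gives

$$v=\tau_0\ell+\tau_1\ell'+\tfrac12\tau_2\ell''+O(|h|^3|g|). \tag{17}$$

*Proof of (i).* The conditions $\tau_0=\tau_1=0$ are equivalent to

$$g_+/g_0=\varrho:=-\frac{s_0-s_-}{s_+-s_-}=\omega+O(h).$$

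By (16), $Z$ is a real-linear coordinate on the $(X,T)$-plane with bounded inverse. Where $\operatorname{Re}Z$ is bounded, $\xi=\xi_F+O(1/T)$ for a constant $\xi_F=1+O(h)$. There (15) gives $g_+/g_0=\gamma(\xi_F)\exp[Z+O(T^{-1/3})]$. It is thus enough to solve

$$Z=\ln\frac{\varrho}{\gamma(\xi_F)}+2\pi in+O(T^{-1/3}),$$

where the error is continuous in $Z$. On the unit disc centered at the sum of the first two terms, $T$ is comparable to $n$. For $n\ge n_0$ the right side maps this disc into itself, so Brouwer's theorem gives a solution $(X_n,T_n)$. By (16),

$$T_{n+1}-T_n=\frac{2\pi}{\sqrt3}\big[1+O(|h|+n^{-1/3})\big],\qquad X_n=-T_n\big[1+O(|h|+n^{-1})\big].$$

At this point $\tau_2=g_0(s_0-s_+)(s_0-s_-)$, which is of exact order $h^2|g|$. By (17), $v$ is a multiple of $\ell''+O(h)$. Lemma 3 and (14) give (i), after the fixed shift in (14), because $2\pi/(\sqrt3\kappa^2)=\pi/(\varepsilon|m|)$.

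*Proof of (ii).* Since $d$ is arbitrary, we may use our formulas in a slightly wider sector. There $\operatorname{Re}Z\ge cT$. Divide $g$ by $2|\gamma e^Z|$ and put $\vartheta=\arg\gamma+\operatorname{Im}Z$. Then

$$\tau_0=\cos\vartheta+O(T^{-1/3})\ \text{ in }C^1,\qquad \tau_1=\kappa\big[\cos(\vartheta+\tfrac{2\pi}3)+O(\mathcal E)\big],$$

and $(\vartheta_X,\vartheta_T)=\frac{\sqrt3}2(-1,1)+O(\mathcal E)$.

Hence $\tau_0$ has exactly one simple zero near each zero of $\cos\vartheta$, and no others. Write these zeros as $\chi=y_n(\eta)+1/\sqrt3$. The implicit function theorem gives the stated spacing and velocity. Dividing the width $(1-2d)|\kappa|\eta$ of the sector by the spacing gives their number.

Let $\hat y=\chi-y_n-1/\sqrt3$ for the nearest trajectory, and fix a small $c>0$. If $|\kappa\hat y|\ge c$, then $|\tau_0|$ is bounded below. By (13), (17) and Lemma 3, $u=1+O(h)$, and also $W(\chi-y_n)=1+O(h)$.

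If $|\kappa\hat y|\le c$, then $|\tau_1|$ is comparable to $|\kappa|$. So $v$ is a multiple of $\ell'-y\ell+O(h)$, where $y=-\tau_0/\tau_1$, and (13) gives $u=W(y+1/\sqrt3)+O(h)$. At the zero we have $\partial_\chi\tau_0=-\tau_1[1+O(\mathcal E)]$. The formulas for $\tau_0$ and $\tau_1$ therefore give

$$y=\hat y\,\big[1+O(\mathcal E+|\kappa\hat y|)\big].$$

Since $|W'(y)|\le C/(1+y^2)$, replacing $y$ by $\hat y$ costs $O(\mathcal E)$. This proves (ii).

*Proof of (iii).* Here $\operatorname{Re}Z\le-cT$, so $g=(1,0,0)+O(T^{-1/3})$. By (17), $v$ is a multiple of $\ell+O(h)$, and (13) gives $u=1+O(h)$.

All estimates used $f$ only through the bounds listed in the theorem, so the proof is complete. ∎

## III. Conclusion and discussion

We have shown that the generation of W-shaped solitons is the typical response of the critical CWB to a weak localized modulation. The solution of Zhao, Li and Ling is the elementary event of this response. It recurs indefinitely, and a train of any prescribed number $n$ of solitons is present by a distance $O(n/\varepsilon)$. To leading order, the input sets the repetition distance, the spacing and the speeds through the single number $\varepsilon m$. Its sign selects the direction of the front.

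Equation (8) explains why zero linear gain does not prevent the process. Near the triple point the modulation acts with strength $\varepsilon m/z^2$. However small $\varepsilon$ is, this strength reaches order one at $|z|\sim\sqrt\varepsilon$, where an eigenvalue appears. Linearization in $\varepsilon$ cannot detect it. The resulting picture is a zero-gain counterpart of the universal nonlinear stage of MI in the NLSE [22].

The theorem does not cover inputs with $m=0$, detuned backgrounds, or the dissipative Raman term. It does not follow the solitons after they drift out of the sector $\xi\ge d$, and we have not computed $\varepsilon_0$, $T_0$ or $n_0$. Within the S-S model, it shows that a weak Gaussian or hyperbolic secant pulse on the critical CWB is enough to produce a regular train of intense pulses.

## References

[1] B. Kibler et al., Nat. Phys. **6**, 790 (2010).

[2] Y. Kodama and A. Hasegawa, IEEE J. Quantum Electron. **23**, 510 (1987).

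[3] N. Sasa and J. Satsuma, J. Phys. Soc. Jpn. **60**, 409 (1991).

[4] O. C. Wright, Chaos Solitons Fractals **33**, 374 (2007).

[5] U. Bandelow and N. Akhmediev, Phys. Rev. E **86**, 026606 (2012); S. Chen, Phys. Rev. E **88**, 023202 (2013).

[6] L.-C. Zhao, S.-C. Li and L. Ling, Phys. Rev. E **89**, 023210 (2014).

[7] L.-C. Zhao, S.-C. Li and L. Ling, *W-shaped solitons generated from a weak modulation in the Sasa-Satsuma equation*, arXiv:1505.01909.

[8] L. Ling, Discrete Contin. Dyn. Syst. Ser. S **9**, 1975 (2016).

[9] B. Yang and J. Yang, *Partial-rogue waves that come from nowhere but leave with a trace in the Sasa-Satsuma equation*, arXiv:2210.03414.

[10] P. Roffelsen and A. Stokes, *On real and imaginary roots of generalised Okamoto polynomials*, arXiv:2402.15887.

[11] P. Gao, L. Duan, L.-C. Zhao, Z.-Y. Yang and W.-L. Yang, Chaos **29**, 083112 (2019).

[12] T. Lin, H. Dong and Y. Zhang, arXiv:2611.17977.

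[13] T. Kato, Adv. Math. Suppl. Stud. **8**, 93 (1983).

[14] R. Beals and R. R. Coifman, Commun. Pure Appl. Math. **37**, 39 (1984).

[15] P. Deift and X. Zhou, Ann. Math. **137**, 295 (1993).

[16] H. Krüger and G. Teschl, Rev. Math. Phys. **21**, 61 (2009), appendices.

[17] D. Bilman and P. D. Miller, Commun. Pure Appl. Math. **72**, 1722 (2019).

[18] M. A. Alejo, L. Fanelli and C. Muñoz, arXiv:1901.10381.

[19] C. Charlier, J. Lenells and D. Wang, *The "good" Boussinesq equation: long-time asymptotics*, arXiv:2003.04789.

[20] A. R. Its, Sov. Math. Dokl. **24**, 452 (1981).

[21] T. Xu, M. Li and L. Li, EPL **109**, 30006 (2015).

[22] G. Biondini and D. Mantzavinos, Phys. Rev. Lett. **116**, 043902 (2016).
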